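\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\bm{\mathrm{v}}}
\newcommand{\bw}{\bm{\mathrm{w}}}
\newcommand{\bu}{\bm{\mathrm{u}}}
\newcommand{\bb}{\bm{\mathrm{b}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\norm}[1]{\lVert #1\rVert}
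\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The sharp vanishing viscosity rate for the aggregation equation]
{The aggregation equation with Newtonian potential:
the sharp vanishing viscosity rate for bounded densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the vanishing viscosity limit for the aggregation equation with
Newtonian potential, and for its generalization by Cozzi, Gie, and Kelliher,
for every bounded integrable initial density and at all times before the
inviscid blow-up. For the aggregation equation itself, the velocities converge
in $L^p$, $1<p\le\infty$, at the rate $\nu^{1/2}\exp(C\sqrt{\log(1/\nu)})$.
We show that this rate is optimal apart from the value of $C$, and we obtain
corresponding results for densities with Besov regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

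\noindent This paper is about the limit $\nu\to0$ in the system
\begin{align*}
(GAG_\nu)\quad
\left\{
\begin{array}{l}
\prt_t\rho^\nu+\bv^\nu\cdot\grad\rho^\nu=\sigma_2(\rho^\nu)^2+\nu\Delta\rho^\nu,\\
\bv^\nu=\sigma_1\grad\Phi*\rho^\nu,\\
\rho^\nu(0)=\rho_0
\end{array}
\right.
\end{align*}
on $\R^d$, $d\ge2$. The kernel $\Phi$ is the Newtonian potential, normalized
by $\Delta\Phi=\delta$, and $\sigma_1\ne0$, $\sigma_2$ are real constants. We set
\[
\kappa:=\sigma_1+\sigma_2 .
\]
Mass is conserved when $\kappa=0$. In that case $(GAG_\nu)$ is the aggregation
equation $\prt_t\rho^\nu+\dv(\rho^\nu\bv^\nu)=\nu\Delta\rho^\nu$, which is
attractive for $\sigma_1<0$ (the parabolic-elliptic Keller--Segel system) and
repulsive for $\sigma_1>0$.

The general system was introduced by Cozzi, Gie, and Kelliher \cite{CGK}. For
compactly supported $\rho_0\in C^\alpha$, $\alpha>1$, and for
$T<(|\sigma_2|\norm{\rho_0}_{L^\infty})^{-1}$, they proved that
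\begin{align*}
(VV):\quad \bv^\nu-\bv^0\to0\text{ in }L^\infty(0,T;H^1),\qquad
\rho^\nu\to\rho^0\text{ in }L^\infty(0,T;L^2)
\end{align*}
at the rate $\nu^{1/2}$, with a corrector subtracted from the velocity when
$d=2$ and $\kappa\ne0$. They also obtained uniform convergence of the density,
with an exponent below $2/(d+2)$. Cozzi \cite{Cozzi} later proved uniform
convergence for H\"older continuous solutions of the aggregation equation.
The rate $\nu^{1/2}$ in Wasserstein distance is proved in \cite{LST} for
Lipschitz, $\lambda$-convex potentials, a class that excludes $\Phi$.

The inviscid equation is well-posed for densities that are merely bounded
\cite{BLL}, in analogy with Yudovich's solutions to the 2D Euler equations.
For those solutions, strong convergence of the vorticity is known
\cite{CDE,CCS}, and Chemin \cite{Chemin96} bounded the difference of the
velocities by $\nu^{\frac12\exp(-Ct)}$, a bound improved by a logarithm in
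\cite{Seis}. The exponent decays because the velocity is only log-Lipschitz,
and the Euler flow does lose H\"older regularity at this speed \cite{BC}.
Recent stability estimates for bounded Coulomb flows deteriorate in time in a
similar way \cite{CCCF,JQWZ}. We will show that for the aggregation equation
the exponent does not decay, and we will determine the loss that does occur.

In Section \ref{S:Solutions} we observe that the viscous solutions exist for
at least as long as the inviscid solution stays bounded, that is, up to
\[
T_*:=\norm{(\sigma_2\rho_0)_+}_{L^\infty}^{-1}\in(0,\infty].
\]
This is a consequence of the comparison principle, and it answers a question
in Section 5 of the preprint version of \cite{CGK}.

Section \ref{S:Strain} contains the identity on which the paper rests. The
velocity gradient averaged at scale $r$ can be of size $\log(1/r)$. Because
the velocity is a gradient, however, the time integral of its \emph{square}
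along any inviscid trajectory is also only $O(\log(1/r))$.

In Section \ref{S:VV} we prove $(VV)$ for all $\rho_0\in L^1\cap L^\infty$, all
$T<T_*$, and all $\sigma_1$, $\sigma_2$. (The corrected 2D velocity requires a
small moment of $\rho_0$.) We also show that no rate holds uniformly over
bounded data when $\kappa\ne0$.

For $\kappa=0$ there is such a rate. We prove in Section \ref{S:Rate} that
\begin{align}\label{e:IntroRate}
\norm{\bv^\nu-\bv^0}_{L^p}+\nu^{\frac12}\norm{\rho^\nu-\rho^0}_{L^p}
\le C\nu^{\frac{1+s}2}e^{C\sqrt{\log(1/\nu)}}
\end{align}
on $[0,T]$ whenever $1<p\le\infty$ and $\rho_0$ has $s\in[0,1]$ derivatives in
$L^p$. The case $s=0$ asks for nothing beyond $\rho_0\in L^1\cap L^\infty$. For
any patch of finite perimeter the velocities converge in $L^2$ like
$\nu^{3/4-o(1)}$, which is the exponent found in \cite{AD} for smooth vortex
patches. For Lipschitz data, the velocities converge uniformly like
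$\nu^{1-o(1)}$ and the densities like $\nu^{1/2-o(1)}$, in every dimension.

In Section \ref{S:Sharp} we prove that \eqref{e:IntroRate} is optimal,
including the exponential factor, when $s=0$ or $sp<d$. In particular, the
bound $\norm{\bv^\nu-\bv^0}_{L^2}=O(\nu^{1/2})$ is false for bounded densities,
even nonnegative ones, and it remains false with any power of $\log(1/\nu)$
inserted.

\bigskip

We end this section with notation. Let
\begin{gather*}
\cK f:=\grad\Phi*f,\qquad \cQ:=\grad\Delta^{-1}\dv,\qquad
P_rf:=e^{r^2\Delta}f=G_r*f,\qquad\lambda(r):=\log(e+1/r),\\
\omega_p(f;h):=\sup_{|z|\le h}\norm{f(\cdot+z)-f}_{L^p},\qquad
[f]_{s,p}:=\sup_{h>0}h^{-s}\omega_p(f;h).
\end{gather*}
For $f\in L^p$ with $p>1$, the condition $[f]_{s,p}<\infty$ is empty if $s=0$,
means $f\in B^s_{p,\infty}$ if $0<s<1$, and means $f\in W^{1,p}$ if $s=1$.
We have $\omega_p(f;h')\le(1+h'/h)\omega_p(f;h)$ and
\begin{align}\label{e:Heat}
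\norm{f-P_rf}_{L^p}+r\norm{\grad P_rf}_{L^p}\le C\omega_p(f;r),\qquad
\prt_rP_r\cK f=2r\grad P_rf.
\end{align}

Positive constants $C$, $c$, and those implied by $O(\cdot)$, may depend on
$d$, $\sigma_1$, $\sigma_2$, $p$, $T$ and on upper bounds for
$\norm{\rho_0}_{L^1\cap L^\infty}$ and $(1-T/T_*)^{-1}$, but not on $\nu$. Once
a parameter $L\ge1$ has been named,
\[
\cE\text{ stands for a quantity }e^{C\sqrt L},
\]
where $C$ can change from one occurrence to the next. Thus $\cE$ absorbs
constants and powers of $L$.

\section{The viscous and inviscid problems}\label{S:Solutions}

\noindent From now on, $\rho_0\in L^1\cap L^\infty$ and $0<T<T_*$.

\begin{definition}\label{D:Solution}
Let $\nu\ge0$. A bounded solution to $(GAG_\nu)$ is a weak-$*$ continuous map
$\rho\colon[0,T]\to L^\infty$, bounded in $L^1\cap L^\infty$, such that
$\rho(0)=\rho_0$ and, in the sense of distributions,
\begin{align}\label{e:Weak}
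\prt_t\rho+\dv(\rho\bv)=\kappa\rho^2+\nu\Delta\rho,\qquad\bv=\sigma_1\cK\rho.
\end{align}
\end{definition}

By Lemma \ref{L:Velocity} below, $\bv$ is bounded and log-Lipschitz, so it has
a classical flow $X$. We let $m_-\le0\le m_+$ be the essential infimum and
supremum of $\rho_0$, and put
\[
\cD:=\prt_t+\bv\cdot\grad-\nu\Delta,\qquad
F_t(a):=\frac a{1-\sigma_2ta},\qquad
J_t(a):=\exp\Big(\sigma_1\int_0^tF_{t'}(a)\,dt'\Big).
\]
For $a\in[m_-,m_+]$ and $t\le T$ we have $1-\sigma_2ta\ge1-T/T_*$, so that
$|F_t(a)|\le C$ and $c\le J_t(a)\le C$.

\subsection{The viscous problem}
We use the standard estimate for
$\prt_tg+\bb\cdot\grad g-\nu\Delta g=Vg+f$ with $\bb$, $\dv\bb$, and $V$
bounded: for $1\le p\le\infty$,
\begin{align}\label{e:Linear}
\norm{g(t)}_{L^p}\le e^{t(\sup V_++\sup|\dv\bb|)}
\Big(\norm{g(0)}_{L^p}+\int_0^t\norm f_{L^p}\Big).
\end{align}
It also holds if $\Delta$ acts in only some of the variables.

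\begin{prop}\label{P:Viscous}
For each $\nu>0$ there is a unique bounded solution on $[0,T]$. It lies in
$C([0,T];L^1)$, is smooth for $t>0$, and satisfies
$\norm{\rho(t)}_{L^1\cap L^\infty}\le C$. If $\phi\ge0$ is bounded in $C^2$, then
\begin{align}\label{e:Kato}
\frac d{dt}\int\phi|\rho|\le C\int(\phi+|\grad\phi|+\nu|\Delta\phi|)|\rho|.
\end{align}
\end{prop}
\begin{proof}
Equation \eqref{e:Weak} is equivalent to
\begin{align}\label{e:Duhamel}
\rho(t)=e^{\nu t\Delta}\rho_0+
\int_0^te^{\nu(t-t')\Delta}\big(\kappa\rho^2-\dv(\rho\bv)\big)(t')\,dt'.
\end{align}
The contraction principle in $L^1\cap L^\infty$ gives a unique local solution.
It is continuous in $L^1$, smooth for $t>0$, and can be continued while its
norm is bounded. The functions $g=\rho-F_t(m_\pm)$ solve
$\cD g=\sigma_2(\rho+F_t(m_\pm))g$ and therefore keep their signs. Hence
$F_t(m_-)\le\rho\le F_t(m_+)$. Next,
$\prt_t|\rho|+\dv(|\rho|\bv)-\nu\Delta|\rho|\le|\kappa|\rho^2\le C|\rho|$.
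Integrating this against $1$ bounds the $L^1$ norm, so the solution reaches
time $T$. Integrating it against $\phi$ gives \eqref{e:Kato}.
\end{proof}

\subsection{The inviscid problem}
Existence for $\nu=0$ will come from Theorem \ref{T:VV}. Uniqueness is known
for compactly supported data \cite{BLL,CGK}; we include the argument of
Marchioro and Pulvirenti \cite{MP}, which does not need that assumption.

\begin{prop}\label{P:Inviscid}
For $\nu=0$ there is at most one bounded solution. It satisfies
\begin{align}\label{e:Lagrangian}
\rho(t,X(t,x))=F_t(\rho_0(x)),\qquad
\int f=\int f(X(t,x))J_t(\rho_0(x))\,dx\quad\text{for }f\in L^1.
\end{align}
\end{prop}
\begin{proof}
The field $\bv$ is bounded, lies in $L^\infty(0,T;W^{1,1}_{loc})$, and has
bounded divergence. By the DiPerna--Lions theory \cite{DL}, bounded solutions
to $\prt_tg+\bv\cdot\grad g=Vg$, with $V$ bounded, are obtained by integrating
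along the flow, and the Jacobian of the flow is $\exp\int_0^t\dv\bv\circ X$.
Taking $g=\rho$ and $V=\sigma_2\rho$ gives \eqref{e:Lagrangian}. Thus
\[
\bv(t,y)=\sigma_1\int\grad\Phi(y-X(t,x))\,(F_tJ_t)(\rho_0(x))\,dx .
\]
Given two solutions, let $\delta(t)=\norm{(X_1-X_2)(t)}_{L^\infty}$. If
$|z-z'|\le\delta$, then
$|\grad\Phi(z)-\grad\Phi(z')|\le k(z)+k(z')$ with
$k(z)=C\min(|z|^{1-d},\delta|z|^{-d})$. Hence
$|\bv_1-\bv_2|\le Ck*(|\rho_1|+|\rho_2|)\le C\delta\lambda(\delta)$. With the
log-Lipschitz bound, this gives $\delta(t)\le C\int_0^t\delta\lambda(\delta)$,
and $\delta\equiv0$ by Osgood's lemma.
\end{proof}

The next lemma collects the bounds on the velocity at a fixed time.

\begin{lemma}\label{L:Velocity}
Let $\norm\rho_{L^1\cap L^\infty}\le C$ and $\bv=\sigma_1\cK\rho$, and define the
symmetric matrix $A_r:=\grad P_r\bv$. Then
$\norm\bv_{L^{2d}\cap L^\infty}\le C$ and, for all $r>0$,
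\begin{gather}
|\bv-P_r\bv|\le Cr,\qquad |A_r|\le C\lambda(r),\qquad
r|\prt_rA_r|+r|\grad A_r|\le C,\label{e:ABounds}\\
|\bv(x+z)-\bv(x)-A_r(x)z|\le C(r+|z|^2/r).\label{e:Zygmund}
\end{gather}
In particular, $|\bv(x+z)-\bv(x)|\le C|z|\lambda(|z|)$. There is also a constant
$c_0>0$ such that
\begin{align}\label{e:JN}
\int_{B_{2r}(x)}e^{c_0|A_\ell(y)-A_r(x)|}\,dy\le Cr^d\qquad\text{for }0<\ell\le r.
\end{align}
\end{lemma}
\begin{proof}
The first bound is Young's inequality. By \eqref{e:Heat},
$|\prt_r\grad^mP_r\bv|\le Cr^{-m}$ for $m=0,1,2$. We integrate in $r$ from $0$,
$1$, and $\infty$, respectively, and use $|\grad^mP_r\bv|\le Cr^{-m}$ for
$r\ge1$. This gives \eqref{e:ABounds}. Taylor's formula for $P_r\bv$ then gives
\eqref{e:Zygmund}. Finally,
$\norm{A_\ell}_{BMO}\le\norm{\grad\bv}_{BMO}\le C$ by Calder\'on--Zygmund theory.
Since $|P_\ell\bv-P_r\bv|\le Cr$, the divergence theorem and \eqref{e:ABounds}
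show that the mean of $A_\ell$ over $B_{2r}(x)$ is $A_r(x)+O(1)$. So
\eqref{e:JN} is the John--Nirenberg inequality.
\end{proof}

\section{The strain along trajectories}\label{S:Strain}

\noindent For a bounded solution $\rho$, we sum the local averages of the
density over all scales above $r$:
\[
\psi(t,x,r):=2\sigma_1\int_r^\infty P_{r'}\rho(t,x)\,\frac{dr'}{r'}.
\]
Since $|\grad^mP_r\rho|\le Cr^{-m}\min(1,r^{-d})$,
\begin{align}\label{e:psiBounds}
|\psi|\le C\lambda(r),\qquad r|\prt_r\psi|+r|\grad\psi|+r^2|\Delta\psi|\le C.
\end{align}

\begin{theorem}\label{T:Strain}
For every $\nu\ge0$, every bounded solution, and every $r>0$,
\begin{align}
\cD P_r\rho&=-\frac1{2\sigma_1}\,r\prt_r|A_r|^2+O(1),\label{e:Identity}\\
\cD\psi&=|A_r|^2+O(\lambda(r)),\label{e:Dpsi}
\end{align}
where $|A_r|$ is the Hilbert--Schmidt norm.
\end{theorem}
\begin{proof}
Applying $P_r$ to \eqref{e:Weak} gives
\begin{align}\label{e:DPr}
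\cD P_r\rho(x)=\kappa P_r(\rho^2)(x)
+\int\grad G_r(z)\cdot\big(\bv(x+z)-\bv(x)\big)\rho(x+z)\,dz.
\end{align}
By \eqref{e:Zygmund}, replacing $\bv(x+z)-\bv(x)$ by $A_r(x)z$ changes the
integral by $O(1)$. The Gaussian satisfies
$z_j\prt_iG_r=-2r^2\prt_i\prt_jG_r-\delta_{ij}G_r$, and
$\tr A_r=\sigma_1P_r\rho$ is bounded. Therefore
\[
\cD P_r\rho=-2r^2A_r:\grad^2P_r\rho+O(1).
\]
By \eqref{e:Heat}, $r\prt_rA_r=2\sigma_1r^2\grad^2P_r\rho$, and
\eqref{e:Identity} follows.

For $r\ge1$, the right-hand side of \eqref{e:DPr} is $O(r^{-d})$, so $\cD\psi$
and $A_r$ are both bounded. For $r<1$, we obtain \eqref{e:Dpsi} by integrating
\eqref{e:Identity} over $(r,1)$ against $2\sigma_1\,dr'/r'$.
\end{proof}

\begin{cor}\label{C:Strain}
Let $X(t)$ be a trajectory of $\bv$. If $\nu=0$, then
\begin{align}\label{e:Square}
\int_0^T|A_r(t,X(t))|^2\,dt\le C\lambda(r).
\end{align}
If $\nu>0$ and $0\le t<t+t_0\le T$, then
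\begin{align}\label{e:ShortTime}
\big|\rho(t+t_0,X(t+t_0))-P_{\sqrt{\nu t_0}}\,\rho(t,X(t))\big|
\le Ct_0\lambda(\nu t_0).
\end{align}
\end{cor}
\begin{proof}
For \eqref{e:Square}, integrate \eqref{e:Dpsi} along $X$ and use
\eqref{e:psiBounds}. For \eqref{e:ShortTime}, let $r(t')^2=\nu(t+t_0-t')$. The
derivative of $t'\mapsto P_{r(t')}\rho(t',X(t'))$ is $\cD P_r\rho$, which is
$O(\lambda(r(t')))$ by \eqref{e:Identity} and \eqref{e:ABounds}.
\end{proof}

\begin{remark}
Let $\nu=0$, $\ell=|x-y|$, and $r^2=\ell^2+|X(t,x)-X(t,y)|^2$. By Lemma
\ref{L:Velocity}, $(\log r)'\le|A_\ell(t,X(t,x))|+C\log(r/\ell)+C$. So
\eqref{e:Square} gives $|X(t,x)-X(t,y)|\le\ell e^{C\sqrt{\lambda(\ell)}}$. The flow
is thus locally H\"older continuous with every exponent below $1$, unlike the
Euler flow of \cite{BC}.
\end{remark}

We will mostly use \eqref{e:Dpsi} through the weight $e^{-\eps\psi}$, in the
manner of Alinhac's ghost weight \cite{Alinhac}. It produces a term
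$-\eps|A_r|^2$, which absorbs $C|A_r|$ at the cost of $C/\eps$. The first
application is to the modulus of continuity.

\begin{prop}\label{P:Modulus}
Let $\nu>0$ and let $\bv$ be the velocity of the bounded solution. Let $\theta$
solve $\cD\theta=\sigma_2\theta^2$ with $\theta(0)=\theta_0\in L^1$, where
$m_-\le\theta_0\le m_+$. Then, for $t\le T$, $h\ge\sqrt\nu$, and $1\le p\le\infty$,
\[
\omega_p(\theta(t);h)\le e^{C\sqrt{\lambda(h)}}\,\omega_p(\theta_0;h).
\]
\end{prop}
\begin{proof}
As in Proposition \ref{P:Viscous}, $\theta$ exists on $[0,T]$ and $|\theta|\le C$.
No constant in this proof depends on $p$, so we may assume that $p<\infty$.
The increment $f(t,x,z)=\theta(t,x+z)-\theta(t,x)$ solves $\cL f=Vf$, where
$|V|\le C$ and
\[
\cL=\prt_t+\bv(x)\cdot\grad_x+(\bv(x+z)-\bv(x))\cdot\grad_z-\nu\Delta_x.
\]
Set $L=\lambda(h)$, $\eps=L^{-1/2}$, $r=(h^2+|z|^2)^{1/2}$, and
$\phi=(d+2)\log(r/h)+\eps\psi(t,x,r)$. By \eqref{e:Zygmund},
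\eqref{e:psiBounds}, and \eqref{e:Dpsi},
\[
\cL\phi\ge\eps|A_r(x)|^2-C\eps L-C(|A_r(x)|+1)\ge-C\sqrt L,\qquad
\nu|\grad_x\phi|^2+\nu|\Delta_x\phi|\le C\nu/r^2\le C.
\]
The function $g=e^{-\phi}f$ solves
\[
\cL g-2\nu\grad_x\phi\cdot\grad_xg=(V-\cL\phi+\nu|\grad_x\phi|^2)g,
\]
and the drift in this equation has bounded divergence on $\R^{2d}$. By
\eqref{e:Linear}, $\norm{g(t)}_{L^p}\le\cE\norm{g(0)}_{L^p}$.

Now $e^{\eps|\psi|}\le\cE$ and
$\norm{f(0,\cdot,z)}_{L^p}\le(2r/h)\omega_p(\theta_0;h)$, so
$\norm{g(0)}_{L^p}\le\cE h^{d/p}\omega_p(\theta_0;h)$. For $|y|\le h$, we average
the inequality
$\norm{f(t,\cdot,y)}_{L^p}\le\norm{f(t,\cdot,z)}_{L^p}+\norm{f(t,\cdot,y-z)}_{L^p}$
over $|z|\le h$. This gives
$\omega_p(\theta(t);h)\le\cE h^{-d/p}\norm{g(t)}_{L^p}$, and the result follows.
\end{proof}

\section{The vanishing viscosity limit for bounded densities}\label{S:VV}

\noindent In this section $\sigma_1\ne0$ and $\sigma_2$ are arbitrary. We write
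\[
\mu:=\rho^\nu-\rho^0,\qquad\bw:=\bv^\nu-\bv^0=\sigma_1\cK\mu,
\]
and fix a radial $g_0\in C_c^\infty$ with integral $1$. The corrector in (3) below is
that of \cite{CGK}.

\begin{theorem}\label{T:VV}
Let $\rho_0\in L^1\cap L^\infty$ and $T<T_*$. For every $\nu\ge0$ there is a unique
bounded solution $\rho^\nu$ on $[0,T]$. The following limits hold as $\nu\to0$,
uniformly on $[0,T]$.
\begin{enumerate}
\item $\bw\to0$ in $L^\infty$, and $\mu\to0$ in $L^p$ for $1\le p<\infty$. If
$\rho_0$ is uniformly continuous, then $\mu\to0$ in $L^\infty$ as well.
\item If $d\ge3$ or $\kappa=0$, then $\bw\to0$ in $H^1$.
\item If $d=2$ and $|x|^a\rho_0\in L^1$ for some $a\in(0,1]$, then
$\bw-\sigma_1(\int\mu)\cK g_0\to0$ in $H^1$.
\end{enumerate}
Moreover, for all $\nu\ge0$, $1\le p\le\infty$, and positive $h\ge\sqrt\nu$,
\begin{align}\label{e:Modulus}
\omega_p(\rho^\nu(t);h)\le e^{C\sqrt{\lambda(h)}}\,\omega_p(\rho_0;h).
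\end{align}
\end{theorem}
\begin{proof}
Let $0<\sqrt\nu\le h\le1$. As in \cite{CDE}, we smooth the datum and keep the
velocity: let $\theta$ be as in Proposition \ref{P:Modulus} with
$\theta_0=P_{\sqrt h}\rho_0$. Since
$\cD(\rho^\nu-\theta)=\sigma_2(\rho^\nu+\theta)(\rho^\nu-\theta)$,
\eqref{e:Linear} gives
$\norm{\rho^\nu-\theta}_{L^p}\le C\omega_p(\rho_0;\sqrt h)$. Also,
$\omega_p(\theta_0;h)\le C\sqrt h$. Hence
\begin{align}\label{e:Equi}
\norm{\rho^\nu-P_h\rho^\nu}_{L^p}\le C\omega_p(\rho^\nu;h)
\le C\omega_p(\rho_0;\sqrt h)+\sqrt h\,e^{C\sqrt{\lambda(h)}}.
\end{align}
For $p=1$ the right-hand side tends to $0$ with $h$.

For fixed $h$, the functions $P_h\rho^\nu$, $0<\nu\le1$, are bounded in $W^{1,1}$
and uniformly Lipschitz from $[0,T]$ to $L^1$. They are tight, as we see by
taking for $\phi$ in \eqref{e:Kato} a cutoff to the exterior of a large ball.
So they form a precompact set in $C([0,T];L^1)$. By \eqref{e:Equi} and a
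diagonal argument, any sequence $\nu\to0$ has a subsequence along which
$\rho^\nu$ converges in $C([0,T];L^1)$, and hence in $C([0,T];L^p)$ for every
$p<\infty$. The velocities then converge uniformly, because
$\norm{\cK f}_{L^\infty}\le C\norm f_{L^1\cap L^{2d}}$. The limit is a bounded
inviscid solution, so the whole family converges by Proposition
\ref{P:Inviscid}.

Inequality \eqref{e:Modulus} is Proposition \ref{P:Modulus} with
$\theta=\rho^\nu$. Both it and \eqref{e:Equi} pass to the limit $\nu=0$. For
uniformly continuous $\rho_0$, we combine \eqref{e:Equi} for $p=\infty$ with
$\norm{P_h\mu}_{L^\infty}\le Ch^{-d}\norm\mu_{L^1}$. This completes (1).

We have $\norm{\grad\bw}_{L^2}=|\sigma_1|\norm\mu_{L^2}$, and
$\norm\bw_{L^2}\le C\norm\mu_{L^1\cap L^2}$ if $d\ge3$. The remaining case of (2)
follows from Theorem \ref{T:Rate} with $p=2$, $s=0$; the proof of that theorem
does not use (2).

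For (3), we apply \eqref{e:Kato} to bounded truncations of $(1+|x|^2)^{a/2}$
and find that $|x|^a\rho^\nu$ is bounded in $L^1$ for $0<\nu\le1$. The same is
then true for $\nu=0$. The function $f=\mu-(\int\mu)g_0$ has integral zero, so
$|\hat f(k)|\le C'\min(\norm\mu_{L^1},|k|^a)$ with $C'$ independent of $\nu$. By
Plancherel's theorem,
$\norm{\cK f}_{H^1}^2\le C''(\norm\mu_{L^1}+\norm\mu_{L^2}^2)\to0$.
\end{proof}

The term $\kappa\rho^2$ in \eqref{e:Weak} is not weakly continuous. This rules
out a uniform rate unless $\kappa=0$.

\begin{prop}\label{P:NoRate}
Let $\kappa\ne0$ and $T>0$. There are a ball $B$ and $c>0$ with the following
property. For every $\nu>0$ there is $\rho_0\in C_c^\infty(B_1)$ with
$|\rho_0|\le1$ and $T_*\ge2T$ for which $\norm{\bw(T)}_{L^1(B)}\ge c$.
\end{prop}
\begin{proof}
Take $\rho_0=a\chi(x)\sin(x_1/h)$, where $\chi\in C_c^\infty(B_1)$ is radial and
nonzero. Then $\rho^0(T)$ is supported in a ball independent of $h$, and by
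\eqref{e:Lagrangian},
\[
\int\rho^0(T)=\int(F_TJ_T)(\rho_0)=\kappa T\int\rho_0^2+O(a^3).
\]
Fix $a>0$ so small that this stays away from $0$ as $h\to0$. For fixed $\nu$
and $t>0$, $e^{\nu t\Delta}\rho_0\to0$ in $L^1\cap L^\infty$ as $h\to0$. By
\eqref{e:Duhamel} and Fatou's lemma, along a sequence $h\to0$ the bounded
function $y(t)=\limsup\norm{\rho^\nu(t)}_{L^1\cap L^\infty}$ satisfies
$y(t)\le C_\nu\int_0^t(t-t')^{-1/2}y(t')\,dt'$ for $t>0$. Hence $y(T)=0$. We
conclude by testing $\dv\bw(T)=\sigma_1\mu(T)$ against a fixed cutoff equal to
$1$ on the support of $\rho^0(T)$.
\end{proof}

\section{The rate of convergence when mass is conserved}\label{S:Rate}

\begin{theorem}\label{T:Rate}
Assume that $\kappa=0$, $\rho_0\in L^1\cap L^\infty$, and $T<T_*$. Let
$1<p\le\infty$ and $0\le s\le1$. Then, for all $0<\nu\le\frac12$ and $t\in[0,T]$,
\[
\norm{(\bv^\nu-\bv^0)(t)}_{L^p}+\nu^{\frac12}\norm{(\rho^\nu-\rho^0)(t)}_{L^p}
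\le(1+[\rho_0]_{s,p})\,\nu^{\frac{1+s}2}e^{C\sqrt{\log(1/\nu)}}.
\]
\end{theorem}
\begin{proof}
The difference $\mu=\rho^\nu-\rho^0$ satisfies
\begin{align}\label{e:Difference}
\prt_t\mu+\dv(\bv^0\mu)=\dv(-\sigma_1\rho^\nu\cK\mu)+\Delta(\nu\rho^\nu).
\end{align}
We apply Proposition \ref{P:Stability} below with $\ell=\sqrt\nu$ and
$R=\ell^{-2p'/d}$, where $p'$ is conjugate to $p$. Then $L\le C\log(1/\nu)$.
Integrating \eqref{e:Difference} in time shows that $\mu(t)=\dv f_1+\Delta f_2$
with $\norm{f_1}_{L^1}+\norm{f_2}_{L^1}\le C$. So by \eqref{e:Heat},
\[
\norm{P_R\cK\mu}_{L^p}\le\int_R^\infty2r\norm{\grad P_r\mu}_{L^p}\,dr
\le CR^{-d/p'}=C\nu.
\]
By \eqref{e:Modulus}, the other terms in $\Theta$ are at most
$\cE\ell^{1+s}[\rho_0]_{s,p}$. This proves the bound on the velocity. The bound
on the density follows from it and \eqref{e:Modulus}, since
$\norm\mu_{L^p}\le C\omega_p(\mu;\ell)+C\ell^{-1}\norm{\cK\mu}_{L^p}$.
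\end{proof}

It remains to prove the linear estimate that we used.

\begin{prop}\label{P:Stability}
Let $\bv$ be the velocity of a bounded inviscid solution. Let $1<p\le\infty$,
$0<\ell\le1\le R$, and $L=\log(eR/\ell)$. Suppose that $\mu$ is weak-$*$
continuous and bounded in $L^1\cap L^\infty$, and that
\[
\prt_t\mu+\dv(\bv\mu)=\dv(g\bu+f_1)+\Delta f_2,\qquad\bu=\cK\mu,
\]
where $f_1$, $f_2$ are bounded and $|g|\le C$. Then
$\sup_t\norm{\bu(t)}_{L^p}\le\cE(\norm{\bu(0)}_{L^p}+\Theta)$, where
\[
\Theta:=\sup_t\Big(\norm{f_1}_{L^p}+\ell^{-1}\omega_p(f_2;\ell)
+\ell\,\omega_p(\mu;\ell)+\norm{P_R\bu}_{L^p}\Big).
\]
The constant in $\cE$ does not depend on $\ell$, $R$, $\mu$, $f_1$, or $f_2$.
\end{prop}
\begin{proof}
We will estimate a vector potential of $\mu$ in a weighted $L^q$ norm centered
on one trajectory. The weight controls the mean strain at each distance from
the trajectory. The deviation from the mean is controlled by letting $q$ vary
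in time, as in Gross's proof of hypercontractivity \cite{Gross}.

\smallskip\noindent\emph{Step 1: a vector potential.}
Let $\bb=P_\ell\bv$ and $\tilde\bu=(1-P_R)P_\ell\bu$. By \eqref{e:Heat},
$\norm{\bu-P_\ell\bu}_{L^p}\le C\ell\,\omega_p(\mu;\ell)$, so
\begin{align}\label{e:utilde}
\norm{\bu-\tilde\bu}_{L^p}+\norm{\bu-P_\ell\tilde\bu}_{L^p}\le C\Theta.
\end{align}
Applying $P_\ell$ to the equation gives
$\prt_tP_\ell\mu+\dv(\bb P_\ell\mu)=\dv(P_\ell(g\tilde\bu)+E)$, where
\[
E=P_\ell\big(g(\bu-\tilde\bu)+f_1+\grad f_2\big)+\bb P_\ell\mu-P_\ell(\bv\mu).
\]
As in \cite{CET}, we write the last two terms at a point $y$ as
\[
-\int G_\ell(z)\big(\bv(y+z)-\bb(y)\big)\big(\mu(y+z)-\mu(y)\big)\,dz.
\]
Since $|\bv(y+z)-\bb(y)|\le C\ell+CL|z|$, we find that
$\norm E_{L^p}\le CL\Theta$.

Fix $t_0\in[0,T)$, and for $t\ge t_0$ define the vector field $\xi$ by
\begin{align}\label{e:xi}
(\prt_t+\bb\cdot\grad)\xi=A_\ell\xi-(\dv\bb)\xi+P_\ell(g\tilde\bu)+E,\qquad
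\xi(t_0)=P_\ell\bu(t_0).
\end{align}
The coefficients and data are bounded together with all their spatial
derivatives, and so is $\xi$. We have the identity
\begin{align}\label{e:DivId}
\dv(\bb\cdot\grad\xi-\xi\cdot\grad\bb+\xi\dv\bb)=\dv(\bb\dv\xi),
\end{align}
so $\dv\xi$ and $P_\ell\mu$ solve the same Cauchy problem and are equal. By
\eqref{e:Heat},
\[
\tilde\bu=\cS\xi,\qquad\text{where }
\cS:=-\int_0^R2r\grad\dv P_r\,dr=(1-P_R)\cQ.
\]

\smallskip\noindent\emph{Step 2: the weight.}
Let $\eps=L^{-1/2}$, and choose $c_1>0$ with $c_1|r\prt_r\psi|\le\frac12$. Fix a
trajectory $X=X(t,x)$ of $\bv$. With $r=(\ell^2+|y-X|^2)^{1/2}$, set
\begin{align}\label{e:Weight}
W(t,y):=r^{-d}(1+r/R)^{-2}e^{\eps\Psi},\qquad\Psi:=\log r-c_1\psi(t,X,r).
\end{align}
Since $|\psi|\le CL$ and $\ell^\eps\le r^\eps\le R^\eps(1+r/R)$,
\begin{align}\label{e:WBounds}
\cE^{-1}G_\ell(y-X)\le W\le\cE r^{-d}(1+r/R)^{-1}.
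\end{align}
The function on the right has integral at most $\cE$. By Lemma
\ref{L:Velocity},
\[
|(\prt_t+\bb\cdot\grad)r|\le|\bb(y)-\bv(X)|\le r(|A_r(X)|+C).
\]
Since $|r\prt_r\log W|\le C$, \eqref{e:Dpsi} gives
\begin{align}\label{e:DW}
(\prt_t+\bb\cdot\grad)\log W\le-c_1\eps|A_r(X)|^2+C|A_r(X)|+C\sqrt L.
\end{align}
On each shell $S_j=\{2^j\ell\le r<2^{j+1}\ell\}$, $j\ge0$, both $\log W$ and
$A_r(X)$ vary by $O(1)$. Summing \eqref{e:JN} over the shells, we obtain
\begin{align}\label{e:WJN}
\int We^{\varphi}\,dy\le C\int W\,dy\le\cE,\qquad
\varphi:=c_0|A_\ell(y)-A_r(X)|.
\end{align}

\smallskip\noindent\emph{Step 3: the weighted estimate.}
Let $q_0=\min(p,2)$ and define $q=q(t)$ by
\[
\frac1q=\frac1{q_0}+\frac{t-t_0}{c_0},\qquad
0\le t-t_0\le t_1:=\frac{c_0}2\Big(1-\frac1{q_0}\Big).
\]
Then $q\le p$, and $q$ stays in a compact subset of $(1,2]$. Put
\[
N=\norm\xi_{L^q(W)},\qquad d\pi=(|\xi|/N)^q\,W\,dy,\qquad
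H=\int\log\big((|\xi|/N)^q\big)\,d\pi,
\]
so that $\pi$ is a probability measure. (To avoid zeros, replace $|\xi|$ by
$(|\xi|^2+\delta^2)^{1/2}$ and let $\delta\to0$ at the end.) We differentiate $N$,
using \eqref{e:xi}, $|\dv\bb|\le C$, and $q'/q^2=-1/c_0$. This gives
\[
\frac{N'}N\le-\frac H{c_0}
+\int\Big(\frac1q(\prt_t+\bb\cdot\grad)\log W+|A_\ell|+C\Big)d\pi
+\frac{\norm{P_\ell(g\cS\xi)+E}_{L^q(W)}}N.
\]
By Jensen's inequality and \eqref{e:WJN},
\[
\int\varphi\,d\pi-H=\int\log\big(e^\varphi(N/|\xi|)^q\big)\,d\pi
\le\log\int We^\varphi\,dy\le C\sqrt L.
\]
Hence $\int|A_\ell|\,d\pi-H/c_0\le\int|A_r(X)|\,d\pi+C\sqrt L$. The quadratic term
in \eqref{e:DW} absorbs the terms that are linear in $|A_r(X)|$, at the cost of
$C/\eps=C\sqrt L$. By Lemma \ref{L:Weighted} below,
$\norm{P_\ell(g\cS\xi)}_{L^q(W)}\le C\sqrt L\,N$. Thus
$N'\le C\sqrt L\,N+\norm E_{L^q(W)}$, and
\begin{align}\label{e:N}
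N(t)\le\cE\Big(N(t_0)+\int_{t_0}^t\norm E_{L^q(W)}\,dt'\Big).
\end{align}

\smallskip\noindent\emph{Step 4: integration over trajectories.}
By the lower bound in \eqref{e:WBounds} and Lemma \ref{L:Weighted},
\[
|P_\ell\tilde\bu(t,X(t,x))|\le\cE\norm{\cS\xi}_{L^q(W)}\le\cE N(t).
\]
The Jacobian of $X(t,\cdot)$ is bounded above and below. So for any $f$, the
upper bound in \eqref{e:WBounds} and Young's inequality in $L^{p/q}$ show that
$x\mapsto\norm f_{L^q(W)}$ has $L^p$ norm at most $\cE\norm f_{L^p}$. Taking the
$L^p$ norm of \eqref{e:N} in $x$ and using \eqref{e:utilde}, we obtain
\[
\norm{\bu(t)}_{L^p}\le\cE(\norm{\bu(t_0)}_{L^p}+\Theta)\qquad
\text{for }0\le t-t_0\le t_1.
\]
The number $t_1$ does not depend on $L$, so at most $1+T/t_1$ applications of
this bound complete the proof.
\end{proof}

The following lemma is a variant of Stein's inequality for singular integrals
with power weights \cite{Stein}.

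\begin{lemma}\label{L:Weighted}
Let $W$ be as in \eqref{e:Weight}, and let $q$ lie in a compact subset of $(1,2]$.
On $L^q(W)$, the operator $P_\ell$ has norm at most $C$, and $\cS$ has norm at most
$C/\eps$.
\end{lemma}
\begin{proof}
The first claim holds because $W(y+z)\le(1+|z|/\ell)^CW(y)$. The operator
$\cS$ is bounded on $L^q(\R^d)$, and away from the origin its kernel is at most
$C|z|^{-d}(1+|z|/R)^{-2}$. Let $r_j=2^j\ell$ and $w_j=\int_{S_j}W$. We claim that
if $f$ is supported in $S_i$, then
\begin{align}\label{e:Schur}
\norm{\cS f}_{L^q(S_j,W)}\le C2^{-\eps|i-j|/4}\norm f_{L^q(W)}.
\end{align}
For $|i-j|\le1$ this is the unweighted bound. Otherwise the two shells are at
distance at least $\frac12\max(r_i,r_j)$. The mean $a$ of $|f|$ over $S_i$ is at
most $Cw_i^{-1/q}\norm f_{L^q(W)}$. Since
$\frac12\le r\prt_r\Psi\le\frac32$, we have on $S_j$
\begin{align*}
|\cS f|&\le C(1+r_i/R)^{-2}a,& w_j/w_i&\le C(1+r_i/R)^22^{-\eps(i-j)/2}
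&&\text{if }i\ge j+2,\\
|\cS f|&\le C2^{-d(j-i)}a,& w_j/w_i&\le C2^{3(j-i)/2}&&\text{if }i\le j-2.
\end{align*}
These give \eqref{e:Schur}, because $d\ge2$ and $\frac12\le\frac1q\le1$. Young's
inequality for sequences finishes the proof.
\end{proof}

We will also need to compare solutions with different initial data.

\begin{cor}\label{C:Stability}
Let $\kappa=0$. Let $\bv$ and $\bar\bv$ be the velocities of bounded solutions
with viscosities $\nu\ge0$ and $0$. If $0<\ell\le1$ and $\ell\ge\sqrt\nu$, then
\[
\norm{(\bv-\bar\bv)(t)}_{L^\infty}\le
e^{C\sqrt{\lambda(\ell)}}\big(\norm{(\bv-\bar\bv)(0)}_{L^\infty}+\ell\big).
\]
\end{cor}
\begin{proof}
The difference of the densities satisfies \eqref{e:Difference}. Apply
Proposition \ref{P:Stability} with $p=\infty$ and $R=1/\ell$, noting that
$\norm{P_R\cK\mu}_{L^\infty}\le CR^{1-d}\norm\mu_{L^1}$.
\end{proof}

\section{Optimality of the rate}\label{S:Sharp}

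\begin{theorem}\label{T:Sharp}
Let $\kappa=0$, $T>0$, and $1<p\le\infty$. Assume either that $s=0$, or that
$0<s\le1$ and $sp<d$. There exist $c>0$ and a nonnegative
$\rho_0\in L^1\cap L^\infty$, with $[\rho_0]_{s,p}<\infty$ and $T<T_*$, such that
\begin{align}\label{e:SharpV}
\norm{(\bv^\nu-\bv^0)(T)}_{L^p}\ge\nu^{\frac{1+s}2}e^{c\sqrt{\log(1/\nu)}}
\end{align}
along a sequence $\nu\to0$. If $s>0$, then along another such sequence,
\begin{align}\label{e:SharpRho}
\norm{(\rho^\nu-\rho^0)(T)}_{L^p}\ge\nu^{\frac s2}e^{c\sqrt{\log(1/\nu)}}.
\end{align}
\end{theorem}

The idea is the following. A rapid oscillation of the density in the variable
$x_i$ changes $\grad\bv$, to leading order, only in the entry $(i,i)$. By nesting
$n$ oscillations, alternately in $x_1$ and $x_2$, we produce a strain of size
$n$ from a bounded density. Consecutive wavelengths must be separated by a
factor $e^{Kn}$, so a stretching by $e^{cn}$ takes place at the scale
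$e^{-Kn^2}$. The pattern is a staircase laminate in the sense of Faraco
\cite{Faraco}. The work lies in showing that the nonlinear evolution preserves
it.

\subsection{The initial data}
Fix an integer $\Gamma\ge2$ with $\Gamma(4^{d+3}\Gamma)^{-1/p}\ge e^2$, which is
possible because $p>1$. As $\kappa=0$, we have $J_T(a)=1+\sigma_1Ta$. There is
an interval $I=[0,a_*]$ that $J_T$ maps onto $[\gamma,4\Gamma\gamma]$, where
$\gamma=1$ if $\sigma_1>0$ and $\gamma=1/(4\Gamma)$ if $\sigma_1<0$. Data with
values in $I$ satisfy $1-T/T_*\ge\gamma$.

Define $\alpha_k\in I$ and $i_k\in\{1,2\}$ by
\[
J_T(\alpha_k)=2\Gamma\gamma,\quad i_k=1\quad\text{for odd }k;\qquad
J_T(\alpha_k)=2\gamma,\quad i_k=2\quad\text{for even }k.
\]
Choose smooth $1$-periodic functions $\theta_k$, depending only on the parity of
$k$, with values in the interior of $I$ and with mean $\alpha_{k-1}$. We require
that $\theta_k=\alpha_k$ on $[0,\frac1{4\Gamma}]$ for odd $k$, and on
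$[0,\frac14]$ for even $k$. Such functions exist: the mean of
$J_T(\theta_k)/\gamma$ over the rest of the period has to be
$6\Gamma/(4\Gamma-1)$ or $(8\Gamma-2)/3$, and both numbers lie in $(1,4\Gamma)$.
Let $\vartheta_k$ be the periodic primitive of $\theta_k-\alpha_{k-1}$ that
vanishes at $0$.

For a constant $K\ge1$ and a large integer $n$, set
\[
\eta=e^{-Kn},\qquad\ell_k=\eta^k\quad(0\le k\le n),\qquad L=\log(1/\ell_n)=Kn^2.
\]
Until the proof of Theorem \ref{T:Sharp} itself, constants may depend on
$\Gamma$, but not on $K$, $n$, or $k$. Thus $\cE=e^{C\sqrt Kn}$. Only finitely many
values of $C$ occur below, and we fix $K$ so large that for each of them,
\begin{align}\label{e:K}
\cE\eta\le\Gamma^{-n}.
\end{align}

We now define densities $\rho_0^{(k)}$ and families $\cF_k$ of disjoint open
cubes of side $\ell_{k-1}/(4\Gamma)$ on which $\rho_0^{(k-1)}=\alpha_{k-1}$. Let
$\cF_1$ consist of one cube centered at the origin. Let $\rho_0^{(0)}\in C_c^\infty$
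be radial, take values in $I$, and equal $\alpha_0$ on a ball about the origin
containing that cube. For a cube $Q$, let $\chi_Q\in C_c^\infty(Q)$ be a rescaled
copy of a fixed cutoff, with $0\le\chi_Q\le1$ and $\chi_Q=1$ on the concentric cube
$\frac12Q$. Set
\[
U_k=\ell_k\sum_{Q\in\cF_k}\chi_Q(x)\,\vartheta_k(x_{i_k}/\ell_k),\qquad
\rho_0^{(k)}=\rho_0^{(k-1)}+\prt_{i_k}U_k.
\]
On $Q\in\cF_k$ we have
$\rho_0^{(k)}=(1-\chi_Q)\alpha_{k-1}+\chi_Q\theta_k(x_{i_k}/\ell_k)+O(\eta)$, so
$\rho_0^{(k)}$ takes values in $I$. On $\frac12Q$ it equals
$\theta_k(x_{i_k}/\ell_k)$. Let $\cF_{k+1}$ consist of the cubes of the grid of mesh
$\ell_k/(4\Gamma)$ that lie in some $\frac12Q$, $Q\in\cF_k$, and on which
$\rho_0^{(k)}=\alpha_k$.

Write $\Omega_k$ for the union of the cubes in $\cF_k$. The ratio
$|\Omega_{k+1}|/|\Omega_k|$ is at least $2^{-d-3}/\Gamma$ for odd $k$ and at least
$2^{-d-3}$ for even $k$. By the choice of $\Gamma$,
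\begin{align}\label{e:Volume}
\Gamma^{n/2}|\Omega_n|^{1/p}\ge ce^n.
\end{align}
The construction also gives
\begin{align}\label{e:Data}
|\grad^m\rho_0^{(k)}|\le C_m\ell_k^{-m},\qquad|U_k|\le C\ell_k,\qquad
|\prt_jU_k|\le C\eta\quad\text{for }j\ne i_k.
\end{align}

\subsection{The inviscid solutions}
Let $\rho^{(k)}$ be the inviscid solution with datum $\rho_0^{(k)}$. Denote its
velocity, flow, and inverse flow by $\bv^{(k)}$, $X^{(k)}$, and $Y^{(k)}$. We will
use the logarithmic inequality
\begin{align}\label{e:Log}
\norm{\cQ f}_{L^\infty}\le C'L\norm f_{L^\infty}+e^{-L}\qquad
\text{if }\norm{\grad f}_{L^\infty}+\norm f_{L^{2d}}\le e^{CL}.
\end{align}
To prove it, split $\cQ f=-\int_0^\infty2r\grad\dv P_rf\,dr$ at $r=e^{\pm C''L}$. On
the three pieces, bound the integrand by $C\norm{\grad f}_{L^\infty}$,
$Cr^{-1}\norm f_{L^\infty}$, and $Cr^{-3/2}\norm f_{L^{2d}}$.

\begin{lemma}\label{L:Smooth}
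Let $0\le k\le n$, and drop the superscript $(k)$. On $[0,T]$, $\rho$ is supported
in a fixed ball, and the spatial $C^m$ norms of $\rho$, $\bv$, $\grad X$, and
$\grad Y$ are at most $e^{C_mL}$. Moreover,
\[
|\grad X|+|\grad Y|
+\ell_k\big(|\grad\rho|+|\grad^2\bv|+|\grad^2X|+|\grad^2Y|\big)
+\ell_k^2|\grad^2\rho|\le\cE.
\]
\end{lemma}
\begin{proof}
The claim about the support holds because $|\bv|\le C$. Since $\bv$ is
log-Lipschitz, $Y$ is uniformly locally H\"older continuous with a fixed exponent
$a\in(0,1)$. So $\rho=F_t(\rho_0\circ Y)$ has $C^a$ norm at most $Ce^L$, and
$\norm\bv_{C^{1,a}}\le Ce^L$ by Schauder's estimate. Hence $|\grad\bv-A_r|\le1$ for
$r=e^{-CL}$. By \eqref{e:Square}, the time integral of $|\grad\bv|$ along any
trajectory is at most $C\sqrt L$. This gives $|\grad X|+|\grad Y|\le\cE$.

The higher derivatives of the forward and backward flows solve linear ordinary
differential equations with coefficient $\grad\bv$, whose sources involve only
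$\bv$ and lower derivatives of the flow. A bound $e^{CL}$ on $\bv$ in $C^{m,a}$
therefore gives a bound of the same form on $\grad X$ and $\grad Y$ in
$C^{m-1,a}$, on $\rho$ in $C^{m,a}$, and on $\bv$ in $C^{m+1,a}$. The $C^m$ bounds
follow by induction.

Finally, $|\grad\rho|\le\cE/\ell_k$ by the chain rule. Since
$\prt_i\prt_j\bv=\sigma_1\cQ(e_i\prt_j\rho)$, \eqref{e:Log} gives
$|\grad^2\bv|\le\cE/\ell_k$. The same differential equations now bound
$\grad^2X$ and $\grad^2Y$, and the chain rule bounds $\grad^2\rho$.
\end{proof}

Let $B_k(t,x)=\grad\bv^{(k)}(t,X^{(k)}(t,x))$. Let $N_k(t,x)$ be the unit vector in
the direction of $\grad Y^{(k-1)}_{i_k}(t,X^{(k-1)}(t,x))$; it is normal to the
$k$th family of layers as transported by the previous flow. In the next proof
we differentiate along these layers, as in Chemin's theory of striated
regularity \cite{Chemin93}.

\begin{lemma}\label{L:OneStep}
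For $1\le k\le n$, we have $|X^{(k)}-X^{(k-1)}|\le\cE\ell_k$ and
\[
B_k=B_{k-1}+\sigma_1\big(F_t(\rho_0^{(k)})-F_t(\rho_0^{(k-1)})\big)N_k\otimes N_k
+O(\cE\eta).
\]
\end{lemma}
\begin{proof}
We drop the superscript $(k)$, replace $(k-1)$ by a bar, and write $i=i_k$,
$\mu=\rho-\bar\rho$, $\bw=\bv-\bar\bv$. By \eqref{e:Data} and \eqref{e:Log},
$\bw(0)=\sigma_1\cQ(U_ke_i)=O(L\ell_k)$. Corollary \ref{C:Stability} gives
$|\bw|\le\cE\ell_k$ on $[0,T]$. The time derivative of $\bar Y(t,X(t,x))$ is
$(\bw\cdot\grad\bar Y)(t,X(t,x))$, so $|\bar Y\circ X-x|\le\cE\ell_k$. Applying
$\bar X$ proves the first claim.

Fix $j\ne i$ and let $\tau=(\prt_j\bar X)\circ\bar Y$. Then $|\tau|\le\cE$,
$|\grad\tau|\le\cE/\ell_{k-1}$, and $\prt_t\tau+[\bar\bv,\tau]=0$, where
$[a,b]=a\cdot\grad b-b\cdot\grad a$. The operators $\cL_af=\dv(af)$ satisfy
$\cL_a\cL_b-\cL_b\cL_a=\cL_{[a,b]}$, so $\cL_\tau$ commutes with
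$\prt_t+\cL_{\bar\bv}$. We apply $\cL_\tau$ to
$(\prt_t+\cL_{\bar\bv})\mu=-\cL_{\bw}\rho$ and set $\zeta=\cL_\tau\mu$. This gives
\begin{align}\label{e:zeta}
\prt_t\zeta+\dv(\bv\zeta)=
-\dv\big(\rho\,\tau\cdot\grad\bw-\rho\,\bw\cdot\grad\tau+\bw\dv(\tau\bar\rho)\big).
\end{align}
The last two terms inside the divergence are $O(\cE\eta)$.

Since $\grad\bw$ is symmetric,
$\tau\cdot\grad\bw=\grad(\tau\cdot\bw)-\sum_mw_m\grad\tau_m$. So by \eqref{e:DivId},
\[
\sigma_1\zeta=\dv(\tau\dv\bw)=\Delta(\tau\cdot\bw)+\dv f,\qquad
f=\bw\dv\tau-\bw\cdot\grad\tau-\sum_mw_m\grad\tau_m.
\]
It follows that $\sigma_1\cK\zeta=\grad(\tau\cdot\bw)+\cQ f$, both sides being
gradient fields in $L^{2d}$ with the same divergence. We have $|f|\le\cE\eta$, and
\eqref{e:Log} applies to $f$ by Lemma \ref{L:Smooth}. Hence
\begin{align}\label{e:Tangential}
\tau\cdot\grad\bw=\sigma_1\cK\zeta+O(\cE\eta).
\end{align}
Thus \eqref{e:zeta} has the form required in Proposition \ref{P:Stability}, with
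$g=-\sigma_1\rho$, $|f_1|\le\cE\eta$, and $f_2=0$. Also,
$\cK\zeta(0)=\cQ(e_i\prt_jU_k)=O(L\eta)$. Since
$\norm\zeta_{L^1\cap L^\infty}\le e^{CL}$, the choice $p=\infty$,
$\ell=1/R=e^{-C'L}$ makes $\Theta\le\cE\eta$. We conclude that
$|\cK\zeta|\le\cE\eta$, and then that $|\tau\cdot\grad\bw|\le\cE\eta$ by
\eqref{e:Tangential}.

Let $N=\grad\bar Y_i/|\grad\bar Y_i|$. A unit vector $z\perp N$ is the combination
of the fields $(\prt_j\bar X)\circ\bar Y$, $j\ne i$, with coefficients
$z\cdot\grad\bar Y_j=O(\cE)$. So $(\grad\bw)z=O(\cE\eta)$. As $\grad\bw$ is symmetric
with trace $\sigma_1\mu$,
\[
\grad\bv=\grad\bar\bv+\sigma_1(\rho-\bar\rho)N\otimes N+O(\cE\eta).
\]
We evaluate this at $X(t,x)$. The functions $\grad\bar\bv$, $\bar\rho$, and $N$ have
Lipschitz constants at most $\cE/\ell_{k-1}$, so evaluating them at $\bar X(t,x)$
instead costs $O(\cE\eta)$. The lemma now follows from \eqref{e:Lagrangian}.
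\end{proof}

\begin{lemma}\label{L:Stretch}
For $x\in\Omega_n$,
\[
|\grad Y_1^{(n)}(T,X^{(n)}(T,x))|+|\prt_2X^{(n)}(T,x)|\le C\Gamma^{-n/2}.
\]
\end{lemma}
\begin{proof}
The solution $\rho^{(0)}$ is radial and is constant on a ball about the origin
that contains $X^{(0)}(t,x)$. So $B_0=d^{-1}\sigma_1F_t(\alpha_0)\,\mathrm{Id}$.
Consider the diagonal matrices
\[
\Lambda_k=B_0+\sigma_1\sum_{m=1}^k
\big(F_t(\rho_0^{(m)}(x))-F_t(\rho_0^{(m-1)}(x))\big)e_{i_m}\otimes e_{i_m},
\]
which satisfy $|\Lambda_k|\le Cn$, and let $z(t)=\max_k|N_k-e_{i_k}|$. Summing
Lemma \ref{L:OneStep} gives $|B_k-\Lambda_k|\le Cnz+\cE\eta$. The normals satisfy
\[
\prt_tN_k=-B_{k-1}N_k+(N_k\cdot B_{k-1}N_k)N_k,\qquad N_k(0)=e_{i_k}.
\]
The right-hand side vanishes if $B_{k-1}$ and $N_k$ are replaced by
$\Lambda_{k-1}$ and $e_{i_k}$. Hence $z(t)\le\int_0^t(Cnz+\cE\eta)$, and
$z\le\cE\eta$ by Gronwall's lemma, since $e^{CnT}\le\cE$.

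Thus $B_n=\Lambda_n+O(\cE\eta)$. It follows that $\grad X^{(n)}(T,x)$ and its
inverse equal $\exp(\pm\int_0^T\Lambda_n)+O(\cE\eta)$. Because
$\rho_0^{(k)}(x)=\alpha_k$ for $k<n$ and $\sigma_1\int_0^TF_t\,dt=\log J_T$,
\[
\int_0^T\Lambda_n\,dt=\frac n2\log\Gamma\,(e_1\otimes e_1-e_2\otimes e_2)+O(1),
\]
with a diagonal error. Together with \eqref{e:K}, this proves the lemma.
\end{proof}

\subsection{The viscous solutions}
For odd $n$, we choose a viscosity that erases the last oscillation at once,
before the flow can lengthen it. For even $n$, the flow shortens the last
oscillation to below the viscous scale.

\begin{lemma}\label{L:Gap}
Let $n$ be large, and let $\rho^\nu$ be the viscous solution with datum
$\rho_0^{(n)}$.
\begin{enumerate}
\item If $n$ is odd and $\sqrt\nu=L^2\ell_n$, then
$\norm{(\bv^\nu-\bv^{(n)})(T)}_{L^p}\ge c\,\Gamma^{n/2}\ell_n|\Omega_n|^{1/p}$.
\item If $n$ is even and $\sqrt\nu=L^3\Gamma^{-n/2}\ell_n$, then
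$\norm{(\rho^\nu-\rho^{(n)})(T)}_{L^p}\ge c\,|\Omega_n|^{1/p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0=L^{-2}$. In both cases the right-hand side of \eqref{e:ShortTime} is at
most $C/L$.

(1) Write $\bar\rho=\rho^{(n-1)}$ and $\bar\bv=\bv^{(n-1)}$. Since
$(\bv^\nu-\bar\bv)(0)=O(L\ell_n)$, Corollary \ref{C:Stability} gives
$|\bv^\nu-\bar\bv|\le\cE\ell_n$. So by Lemma \ref{L:Smooth},
\begin{align}\label{e:barrho}
(\prt_t+\bv^\nu\cdot\grad)\bar\rho=\sigma_2\bar\rho^2+O(\cE\eta),\qquad
\nu\Delta\bar\rho=O(\cE\eta).
\end{align}
We have $\sqrt{\nu t_0}=L\ell_n$, and \eqref{e:Data} gives
$P_{L\ell_n}\rho_0^{(n)}=\bar\rho(0)+O(L^{-1}+L\eta)$. By \eqref{e:barrho},
$\bar\rho$ changes by $O(t_0)$ along a trajectory of $\bv^\nu$ during $[0,t_0]$.
Hence \eqref{e:ShortTime} shows that $|\rho^\nu-\bar\rho|\le C/L$ at time $t_0$.
By \eqref{e:barrho} and \eqref{e:Linear}, this bound persists:
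\begin{align}\label{e:Erased}
\norm{(\rho^\nu-\bar\rho)(T)}_{L^\infty}\le C/L.
\end{align}

Let $Z$ be the set of points $x\in\frac14Q$, $Q\in\cF_n$, for which $x_1/\ell_n$
lies, modulo $1$, in the middle half of $[0,\frac1{4\Gamma}]$. Then
$|Z|\ge c|\Omega_n|$. For $x\in Z$, let $B$ be the ball of radius
$r=c_2\Gamma^{n/2}\ell_n$ about $X^{(n)}(T,x)$. By Lemmas \ref{L:Smooth} and
\ref{L:OneStep}, both $Y^{(n)}(T,B)$ and $Y^{(n-1)}(T,B)$ lie within
$\cE\ell_n=\cE\eta\ell_{n-1}$ of $x$, and hence in $\frac12Q$. By Lemma
\ref{L:Stretch}, $Y_1^{(n)}(T,\cdot)$ varies by at most $Cc_2\ell_n$ on $B$. If $c_2$
is small, we therefore have $\rho^{(n)}(T)=F_T(\alpha_n)$ and
$\bar\rho(T)=F_T(\alpha_{n-1})$ on $B$.

By \eqref{e:Erased}, $\dv(\bv^\nu-\bv^{(n)})(T)$ has one sign on $B$, and its
absolute value there is at least $c$. Testing against a bump function shows that
the mean of $|\bv^\nu-\bv^{(n)}|(T)$ over $B$ is at least $cr$. The centers of
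these balls fill a set of measure at least $c|\Omega_n|$. Since averaging over
balls of radius $r$ does not increase the $L^p$ norm, (1) follows.

(2) Since $\theta_n$ is not constant, there are $h\in(0,1)$ and an interval on
which $|\theta_n(\cdot+h)-\theta_n|\ge c$. Let $Z$ be the set of points
$x\in\frac14Q$, $Q\in\cF_n$, with $x_2/\ell_n$ in that interval modulo $1$. Again
$|Z|\ge c|\Omega_n|$. For $x\in Z$, let $y$ and $y'$ be the images of $x$ and
$x+h\ell_ne_2$ under $X^{(n)}(T,\cdot)$. Then
$|\rho^{(n)}(T,y)-\rho^{(n)}(T,y')|\ge c$, while
$|y-y'|\le C\sqrt\nu L^{-3}$ by Lemma \ref{L:Stretch}.

Because $\bv^\nu$ is log-Lipschitz and $t_0L\le1$, the trajectories of $\bv^\nu$
ending at $y$ and $y'$ are still within $C\sqrt\nu L^{-3}$ of each other at time
$T-t_0$. The gradient of $P_{\sqrt{\nu t_0}}\,\rho^\nu$ is at most $CL/\sqrt\nu$. So
\eqref{e:ShortTime} gives $|\rho^\nu(T,y)-\rho^\nu(T,y')|\le C/L$. Consequently
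$|\rho^\nu-\rho^{(n)}|(T)\ge c$ at $y$ or at $y'$. By \eqref{e:Lagrangian}, this
inequality holds on a set of measure at least $c|\Omega_n|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Sharp}}]
Constants may now depend on $K$ and $s$. If $\rho$ is a solution with viscosity
$\nu$, then $\rho(t,x/\delta)$ is a solution with viscosity $\delta^2\nu$ and velocity
$\delta\bv(t,x/\delta)$. For each large $n$, set
$f_n=\rho_0^{(n)}(\cdot/\delta_n)$ and $\nu_n=\delta_n^2\nu$, where $\nu$ is as in
Lemma \ref{L:Gap} and $\delta_n$ is chosen as follows.

Let $a_n=\ell_n^{-s}|\Omega_n|^{1/p}$. If $s=0$, take $\delta_n=1/n$. If $s>0$, define
$\delta_n$ by $\delta_n^{d/p-s}a_n=n^{-2}$. Since $\log a_n=sL+O(n)$ and $sp<d$, we
have $e^{-CL}\le\delta_n\le1/n$. Still for $s>0$, \eqref{e:Data} gives
\[
[\rho_0^{(n)}]_{s,p}\le C+C\sum_{k=1}^n\ell_k^{-s}|\Omega_k|^{1/p}\le Ca_n,
\]
because each term of the sum is at least twice the previous one. So
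$[f_n]_{s,p}\le Cn^{-2}$ if $s>0$. In either case
$M:=\sum_n\norm{f_n}_{L^1}<\infty$.

Consider the datum $f_n$ and the viscosity $\nu_n$. For odd $n$, Lemma
\ref{L:Gap} and \eqref{e:Volume} bound the left-hand side of \eqref{e:SharpV} from
below by
\[
c(\delta_n\ell_n)^{1+s}\,\Gamma^{n/2}\delta_n^{d/p-s}a_n\ge\nu_n^{\frac{1+s}2}e^{cn}.
\]
For even $n$ and $s>0$, the left-hand side of \eqref{e:SharpRho} is at least
$c(\delta_n\ell_n)^sn^{-2}\ge\nu_n^{s/2}e^{cn}$. Also, $\nu_n\to0$ and
$\log(1/\nu_n)\le Cn^2$. So these bounds have the required form.

It remains to combine the $f_n$ into one datum. We claim that there is a ball
$B_{R_n}$, containing the support of $f_n$, such that half of the $n$th lower
bound holds for every datum that has values in $I$, has $L^1$ norm at most $M$,
and equals $f_n$ on $B_{R_n}$. If not, take counterexamples with radii tending
to infinity. For either viscosity, $\nu_n$ or $0$, their solutions are bounded
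in $L^1\cap L^\infty$ and uniformly Lipschitz in time in $W^{-2,\infty}$. A
subsequence converges weak-$*$ at every time. The velocities then converge
pointwise and boundedly, since $\grad\Phi\in L^1+L^{2d}$. As $\kappa=0$, we can
pass to the limit in \eqref{e:Weak}, and by uniqueness the limit is the solution
with datum $f_n$. Weak lower semicontinuity of the $L^p$ norm gives a
contradiction.

Now choose points $x_n$ so that the balls $B_{R_n}(x_n)$ are disjoint. Then
$\rho_0=\sum_nf_n(\cdot-x_n)$ has all the stated properties.
\end{proof}

\section{Concluding Remarks}

\noindent For bounded integrable densities, the results above give a complete
alternative. If $\kappa\ne0$, the solutions converge, but there is no uniform
rate. If $\kappa=0$, the worst rate for the velocity in each $L^p$,
$1<p\le\infty$, is $\nu^{1/2}\exp(C\sqrt{\log(1/\nu)})$, up to the value of $C$.

We have not determined how $C$ depends on the data. In particular, for $s=0$
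and $p<\infty$ our example needs $\Gamma$ to be large, so it says nothing about
small values of $T\norm{\rho_0}_{L^\infty}$. Nor do we claim that the exponential
factor is needed when $s>0$ and $sp\ge d$; it is absent from the $L^2$ bound on
the density that \cite{CGK} obtains for smoother data. Finally, we have not
found the sharp rate for Besov data when $\kappa\ne0$.

\end{document}
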